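\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Adf}{\mathcal{A}^{\mathrm{div\text{-}free}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\limit}{\mathrm{limit}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\Reali}{Reali}
\DeclareMathOperator{\Zer}{Zer}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Homotopy types and additive complexity]
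{On homotopy types, additive complexity and averages of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barone and Basu that lists of real
polynomials in $k$ variables with total additive complexity at most $a$,
divisions being allowed, have at most $2^{(k+a)^{O(1)}}$ homotopy types.
A weighted average of $k+1$ translates of a quotient has a denominator without
real zeros, and this reduces the theorem directly to the division-free case.
As a consequence we obtain their bound on the number of homotopy types of
limits of one-parameter families defined by a given Boolean formula.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A semi-algebraic set with a short description cannot have very complicated
topology. For descriptions measured by degree, this principle goes back to the
bounds on Betti numbers of Ole\u{\i}nik and Petrovski\u{\i}, Thom and Milnor.
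Khovanski\u{\i} \cite{Kho} showed that the number of monomials can take the
place of the degree. A more economical measure is the number of additions
needed to compute a polynomial. Borodin and Cook \cite{BC} bounded the number
of real zeros in terms of it, and Risler \cite{Ris} and Grigoriev sharpened
their bound.

One can also ask how many different sets have a description of a given size.
For bounded degree, Hardt's theorem \cite{Har} shows that there are finitely
many up to homeomorphism. Coste \cite{Cos} and van den Dries \cite{vdD} proved
the same for a bounded number of additions. Basu and Vorobjov \cite{BV}
obtained singly exponential bounds on the number of \emph{homotopy} types,
provided that the polynomials are computed without divisions. They conjectured
that this proviso could be dropped, and Barone and Basu \cite{BB} proved the
conjecture. The purpose of this paper is to give a simpler proof.

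\subsection{Counting homotopy types of semi-algebraic sets}
Throughout, $k\ge1$ and $\X=(X_1,\dots,X_k)$. A \emph{monomial} in
$W_1,\dots,W_n$ is a product $cW_1^{e_1}\cdots W_n^{e_n}$ with $c\in\R$ and
integers $e_i\ge0$. In a \emph{Laurent monomial}, the nonzero $W_i$ may also
have negative exponents.

\begin{definition}
A polynomial $F\in\R[\X]$ has \emph{additive complexity} at most $a$ if there
are $R_1,\dots,R_a\in\R(\X)$ such that each $R_j$ is a sum of two Laurent
monomials in $\X,R_1,\dots,R_{j-1}$, and $F$ is a Laurent monomial in
$\X,R_1,\dots,R_a$. Using only monomials, we obtain the
\emph{division-free additive complexity}.
\end{definition}

\begin{notation}
Let $\cA_{k,a}$ be the family of ordered lists $\cF=(F_1,\dots,F_s)$ in
$\R[\X]$, of length $s\le k+a$, whose additive complexities add up to at most
$a$. Define $\Adf_{k,a}$ in the same way with division-free complexity.
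\end{notation}

The bound on $s$ only excludes redundant monomials, as in
\cite[Remark 1.14]{BB}. At most $a$ entries of a list are not monomials, and
the sign of a monomial is determined by the signs of $X_1,\dots,X_k$.

Let $\phi$ be a Boolean formula whose $3s$ atoms say that the $i$-th entry of a
list is zero, positive or negative. Substituting $\cF$ gives a formula
$\phi_\cF$, which defines a set $\Reali(\phi_\cF)\subset\R^k$.

\begin{definition}
Two lists $\cF,\cF'$ have the same \emph{homotopy type} if they have the same
length and $\Reali(\phi_\cF)\simeq\Reali(\phi_{\cF'})$ for every $\phi$. Here
$\simeq$ denotes homotopy equivalence.
\end{definition}

We take the division-free case as known, in the normalization used in
\cite{BB}.

\begin{theorem}[{\cite[Theorem 5.2]{BV}}]\label{thm:BV}
The lists in $\Adf_{k,a}$ have at most $2^{O((k+a)^8)}$ homotopy types.
\end{theorem}

The main theorem is the following \cite[Theorem 1.11]{BB}.

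\begin{theorem}\label{thm:lists}
The lists in $\cA_{k,a}$ have at most $2^{(k+a)^{O(1)}}$ homotopy types.
\end{theorem}

\subsection{Additive complexity and averages of translates}
A polynomial $F$ of small additive complexity is a quotient $P/Q$ of
polynomials of small division-free complexity. The difficulty is that this
expression does not give the value of $F$ where $Q$ vanishes.

Barone and Basu recover the zero set of $F$ as a Hausdorff limit of sets
defined by $P$ and $Q$. They control the limit by mapping a nearby fiber onto
it, following Zell \cite{Zel}, and by comparing the fibered join of this map
with two thickened sets. Inequalities require a second fibered join. Their
argument, which also appears in \cite{Bar}, is the only earlier proof we know.

We approximate the function $F$ itself. For generic $v_0,\dots,v_k\in\R^k$
and small $t>0$, the translates $Q(\X+tv_j)$ have no common real zero. Hence
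\begin{equation}\label{eq:average}
F_t=\frac{\sum_{j=0}^k P(\X+tv_j)\,Q(\X+tv_j)}{\sum_{j=0}^k Q(\X+tv_j)^2}
\end{equation}
has a positive denominator, and an inequality $F_t\le c$ is equivalent to a
polynomial inequality of small division-free complexity. Moreover $F_t(x)$ is a
convex combination of the values $F(x+tv_j)$, so $F_t$ is close to $F$. One
lemma on sublevel sets then finishes the proof, and no limit sets or joins are
needed.

Apart from textbook facts, the proof quotes Theorem~\ref{thm:BV} and the
compact approximation theorem of Gabrielov and Vorobjov \cite{GV}. Both are
also quoted in \cite{BB}, and neither concerns divisions. We use no result
proved in \cite{BB}.

Several ingredients come from elsewhere. Covering a group by finitely many
translates of a large set is a familiar device in model theory \cite{Pil} and
in real complexity theory \cite{Koi}. Sums of squares are the usual way to
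give a real regular function a global denominator \cite[\S3.2]{BCR}.
Lemma~\ref{lem:sublevel} is a version, for sublevel sets, of Zell's sandwich
argument \cite{Zel}, which is also used in \cite{BB}. Our contribution is to
remove divisions by means of \eqref{eq:average}.

\subsection{Homotopy types of Hausdorff limits}
The second theorem of \cite{BB} is an application of Theorem~\ref{thm:lists}.

\begin{notation}
For $\TT\subset\R^k\times(0,\infty)$, put
\[
\TT_t=\{x\mid(x,t)\in\TT\},\qquad
\TT_\limit=\{x\mid(x,0)\in\overline{\TT}\}.
\]
We call a set $\TT\subset\R^{k+1}$ \emph{admissible} if it is a bounded
semi-algebraic subset of $\R^k\times(0,\infty)$ and every $\TT_t$ is closed.
\end{notation}

\begin{theorem}\label{thm:limits}
The family $\cA_{k+1,a}$ can be partitioned into $2^{(k+a)^{O(1)}}$ classes,
each consisting of lists of one length, with the following property. If
$\cF,\cF'$ lie in the same class, then
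\[
\Reali(\phi_\cF)_\limit\simeq\Reali(\phi_{\cF'})_\limit
\]
for every $\phi$ such that $\Reali(\phi_\cF)$ and $\Reali(\phi_{\cF'})$ are
admissible.

In particular, for each $\phi$ there is a collection of $2^{(k+a)^{O(1)}}$
semi-algebraic subsets of $\R^k$ that represents the homotopy types of the
limits of all admissible sets $\Reali(\phi_\cF)$, $\cF\in\cA_{k+1,a}$.
\end{theorem}

\begin{remark}
The wording of \cite[Theorem 1.16]{BB} asks for a single collection for all
$\phi$. It has to be read with $\phi$ fixed, as in the counting theorems from
which it is deduced, because otherwise it is false. Indeed, let
$L\subset\R^k$ be any union of closed faces of the standard simplex. The
admissible set $L\times(0,1]$ has limit $L$, and it is defined by a Boolean
formula in the list
\[
(X_1,\dots,X_k,\ X_1+\dots+X_k-1,\ X_{k+1},\ X_{k+1}-1)\in\cA_{k+1,k+1}.
\]
By a theorem of Newman \cite[Theorem 1]{New}, these sets $L$ have at least
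$2^{2^{0.02k}}$ homotopy types when $k$ is large. One may still let $\phi$
range over all formulas with at most $m$ symbols: Theorem~\ref{thm:limits} then
gives the bound $2^{(k+a+m)^{O(1)}}$.
\end{remark}

We prove Theorem~\ref{thm:lists} in Section~\ref{sec:lists} and deduce
Theorem~\ref{thm:limits} from it in Section~\ref{sec:limits}. Statement numbers
in \cite{BB} refer to the arXiv version.

\section{Proof of Theorem \ref{thm:lists}}\label{sec:lists}

\subsection{Outline of the proof}
We first replace the given set by a compact set defined by weak inequalities in
the $F_i$. We then relax these inequalities slightly and replace each $F_i$ by
its average \eqref{eq:average}. Neither step changes the homotopy type.
Clearing the positive denominators gives the following statement.

\begin{proposition}\label{prop:reduction}
Let $b=5(k+1)^2(k+4)(k+a)$ and $s\le k+a$. To each Boolean formula $\phi$ for
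lists of length $s$ one can assign a Boolean formula $\phi^*$, and to each
$\cF\in\cA_{k,a}$ of length $s$ a list $\cF^*\in\Adf_{k,b}$ of length
$(k+1)(4s+1)$, so that
\[
\Reali(\phi_\cF)\simeq\Reali(\phi^*_{\cF^*})
\qquad\text{for all }\phi\text{ and }\cF.
\]
\end{proposition}

\subsection{Preliminaries}
A statement holds \emph{for $0<\eta_1\ll\dots\ll\eta_n\ll1$} if it holds
whenever $\eta_n$ is small enough, $\eta_{n-1}$ is small enough in terms of
$\eta_n$, and so on. Finitely many such statements hold simultaneously.

We use the basic properties of dimension and the triangulation theorem for
semi-algebraic sets \cite[\S2.8, \S9.2]{BCR}. We also use Hardt's theorem
\cite[Theorem 9.3.2]{BCR}: the target of a continuous semi-algebraic map has a
finite semi-algebraic partition such that, over each piece, the map is
homeomorphic to the projection of a product (with a possibly empty fiber).

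\begin{notation}
Let $\eps_0,\delta_0,\dots,\eps_k,\delta_k$ be positive numbers. For
$\Sigma\subset\{-1,0,1\}^s$, functions $f=(f_1,\dots,f_s)$ on $\R^k$ and
$r\ge0$, let $K_\Sigma(f,r)$ be the union, over $\sigma\in\Sigma$ and
$0\le\ell\le k$, of the sets defined by
\begin{equation}\label{eq:K}
\begin{aligned}
|x|^2-1/\delta_\ell&\le r,\\
|f_i(x)|-\eps_\ell&\le r &&\text{for all $i$ with }\sigma_i=0,\\
\delta_\ell-\sigma_if_i(x)&\le r &&\text{for all $i$ with }\sigma_i\ne0.
\end{aligned}
\end{equation}
\end{notation}

\begin{theorem}[{\cite[Lemma 1.9 and Theorem 1.10(ii)]{GV}}]\label{thm:GV}
Let $\cF$ be a list of $s$ polynomials in $\R[\X]$, and let $S\subset\R^k$ be
the set of points where the sign vector of $\cF$ belongs to $\Sigma$. Then
$S\simeq K_\Sigma(\cF,0)$ for
\[
0<\eps_0\ll\delta_0\ll\dots\ll\eps_k\ll\delta_k\ll1.
\]
\end{theorem}

This is the constructible case of \cite{GV}, with $m=k\ge\dim S$. The union
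there is taken only over the sign vectors that $\cF$ attains. By compactness,
the others contribute empty sets when $\eps_\ell\ll\delta_\ell$.

\subsection{Averaging translates}

\begin{proposition}\label{prop:average}
Let $F\in\R[\X]$ have additive complexity at most $a$. There are polynomials
$\hP_t,\hQ_t\in\R[\X]$, depending polynomially on $t\in\R$, such that
\begin{enumerate}
\item $\hQ_t>0$ on $\R^k$ for all small $t>0$;
\item $F_t=\hP_t/\hQ_t$ tends to $F$, uniformly on compact sets, as $t\to0^+$;
\item for all $c,t\in\R$, the division-free additive complexity of
$\hP_t-c\hQ_t$ is at most $(k+1)(k+2a+2)$.
\end{enumerate}
\end{proposition}

\begin{example}
The polynomial $F=(X^d-1)/(X-1)$ has additive complexity at most $2$ for every
$d\ge1$. With $v_0=1$ and $v_1=-1$, formula \eqref{eq:average} reads
\[
F_t=\frac{((X+t)^d-1)(X+t-1)+((X-t)^d-1)(X-t-1)}{2(X-1)^2+2t^2}.
\]
The denominator is positive, and the number of additions does not depend
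on~$d$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:average}]
We first clear denominators, as in \cite[p.~152]{vdD}. Let $R_1,\dots,R_a$
represent $F$. We may discard any $R_j$ that is zero. Suppose that
$R_1,\dots,R_{j-1}$ have been written as Laurent monomials in $\X$ and nonzero
polynomials $S_1,\dots,S_{j-1}$. Then $R_j$ is a sum of two Laurent monomials
in $\X,S_1,\dots,S_{j-1}$. So $R_j=S_j/M_j$, where $M_j$ is a nonzero monomial
and $S_j$ is a sum of two monomials in these polynomials. By induction, $F$ is
a Laurent monomial in $\X,S_1,\dots,S_a$. Thus $F=P/Q$, where $Q\ne0$ and both
$P$ and $Q$ have division-free additive complexity at most $a$.

Next we choose the translations. The set
\[
\{(x,v_0,\dots,v_k)\in\R^k\times\R^{k(k+1)}\mid
Q(x+v_0)=\dots=Q(x+v_k)=0\}
\]
is linearly isomorphic to $\R^k\times\Zer(Q)^{k+1}$, where $\Zer(Q)$ is the
real zero set of $Q$. Its dimension is therefore at most
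$k+(k+1)(k-1)<k(k+1)$. Hence some nonzero polynomial $H$ vanishes on its
projection to $\R^{k(k+1)}$. Choose $v=(v_0,\dots,v_k)$ with $H(v)\ne0$. Then
$H(tv)$ is a nonzero polynomial in $t$, so it does not vanish for small $t>0$.
For such $t$, the translates $Q(\X+tv_j)$ have no common real zero.

Let $\hP_t$ and $\hQ_t$ be the numerator and the denominator in
\eqref{eq:average}. We have just proved (1). Since $PQ=FQ^2$, the value
$F_t(x)$ is the average of the $F(x+tv_j)$ with weights $Q(x+tv_j)^2$. Thus
\[
|F_t(x)-F(x)|\le\max_j|F(x+tv_j)-F(x)|,
\]
which gives (2). Finally,
\[
\hP_t-c\hQ_t=\sum_{j=0}^kQ(\X+tv_j)\bigl(P(\X+tv_j)-cQ(\X+tv_j)\bigr).
\]
Each summand takes $k$ additions for $\X+tv_j$, at most $2a$ for $P$ and $Q$,
and one for the difference. The sum takes $k$ more. This proves (3).
\end{proof}

\subsection{Perturbing a sublevel set}

\begin{lemma}\label{lem:sublevel}
Let $B$ be a compact semi-algebraic set, let $\tau>0$, and let
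$(x,t)\mapsto g_t(x)$ be a non-negative semi-algebraic function on
$B\times[0,\tau)$. Suppose that each $g_t$ is continuous and that
$g_t\to g_0$ uniformly as $t\to0$. Then
\[
\{g_0=0\}\simeq\{g_t\le r\}\qquad\text{for }0<t\ll r\ll1.
\]
\end{lemma}

\begin{proof}
Apply Hardt's theorem to the projection of the graph $\{(x,t,u)\mid u=g_t(x)\}$
to the $(t,u)$-plane. Let $H(t,u)$ be the product of the nonzero polynomials
that define the resulting partition. A segment on which $H$ has no zero lies in
a single piece. Write $H=t^mH_1$ with $H_1(0,u)$ not identically zero, and fix
$\rho>0$ such that $H_1(0,u)\ne0$ for $0<u\le\rho$.

The set $Z=\{g_0=0\}$ is a subcomplex in some triangulation of $B$. So it has
a neighborhood $V\subset\{g_0\le\rho/2\}$ in $B$ that deformation retracts onto
it \cite[Proposition A.5]{Hat}. Let $r\in(0,\rho/2)$ be so small that
$\{g_0\le2r\}\subset V$. Then let $t>0$ be so small that $|g_t-g_0|\le r$ on
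$B$ and $H_1$ has no zero on $\{t\}\times[r,\rho]$. We obtain inclusions
\[
Z\overset{\alpha}{\hookrightarrow}\{g_t\le r\}
\overset{\beta}{\hookrightarrow}V
\overset{\gamma}{\hookrightarrow}\{g_t\le\rho\}.
\]
By the choice of $V$, the map $\beta\alpha$ is a homotopy equivalence. The
segment $\{t\}\times[r,\rho]$ lies in one piece, so $g_t^{-1}([r,\rho])$ is a
product over $[r,\rho]$. Contracting this interval to $r$ deformation retracts
$\{g_t\le\rho\}$ onto $\{g_t\le r\}$. Thus $\gamma\beta$ is a homotopy
equivalence too. It follows that $\beta$ has a right and a left homotopy
inverse. Hence $\beta$ is a homotopy equivalence, and so is $\alpha$.
\end{proof}

\subsection{Reduction to the division-free case}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Fix $\cF=(F_1,\dots,F_s)\in\cA_{k,a}$, and let $a_i$ be the additive complexity
of $F_i$. A formula $\phi$ matters only through the set $\Sigma$ of sign
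vectors that satisfy it, and there are finitely many such sets. Choose the
numbers $\eps_\ell,\delta_\ell$ so that Theorem~\ref{thm:GV} holds for all of
them. Let $F_{i,t}=\hP_{i,t}/\hQ_{i,t}$ be given by
Proposition~\ref{prop:average}. Put $\cF_t=(F_{1,t},\dots,F_{s,t})$ for small
$t>0$, and $\cF_0=\cF$.

Let $\Sigma\ne\emptyset$, and let $B$ be the ball $|x|^2\le1+1/\delta_0$.
Define $g_t$ on $B$ as follows. For each pair $(\sigma,\ell)$, take the maximum
of $0$ and the left-hand sides in \eqref{eq:K} with $f=\cF_t$. Then take the
minimum over all pairs. By construction,
\[
\{g_t\le r\}=K_\Sigma(\cF_t,r)\quad(0\le r\le1),
\qquad |g_t-g_0|\le\max_i|F_{i,t}-F_i|.
\]
So Lemma~\ref{lem:sublevel} applies, and for $0<t\ll r\ll1$ we have
\begin{equation}\label{eq:chain}
\Reali(\phi_\cF)\simeq K_\Sigma(\cF,0)\simeq K_\Sigma(\cF_t,r).
\end{equation}
For $\Sigma=\emptyset$ all three sets are empty. Fix $r$ and $t$ for which
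\eqref{eq:chain} holds for every $\Sigma$.

Let $\cF^*$ be the list, in a fixed order, of the polynomials
\[
|\X|^2-(1/\delta_\ell+r),\qquad
\hP_{i,t}\pm(\eps_\ell+r)\hQ_{i,t},\qquad
\hP_{i,t}\pm(\delta_\ell-r)\hQ_{i,t},
\]
for $0\le\ell\le k$ and $1\le i\le s$. Since $\hQ_{i,t}>0$, each inequality
\eqref{eq:K} for $f=\cF_t$ is a condition on the signs of one or two of these
polynomials. Thus $K_\Sigma(\cF_t,r)=\Reali(\phi^*_{\cF^*})$, where $\phi^*$
depends only on $k$, $s$ and $\Sigma$. The length of $\cF^*$ is
$(k+1)(4s+1)\le b$. By Proposition~\ref{prop:average}(3), its division-free
additive complexities add up to at most
\[
k(k+1)+4(k+1)^2\sum_{i=1}^s(k+2a_i+2)\le b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lists}]
Let $\cF,\mathcal{G}\in\cA_{k,a}$, and suppose that $\cF^*$ and
$\mathcal{G}^*$ have the same homotopy type. Then $\cF$ and $\mathcal{G}$ have
the same length, and for every $\phi$,
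\[
\Reali(\phi_\cF)\simeq\Reali(\phi^*_{\cF^*})\simeq
\Reali(\phi^*_{\mathcal{G}^*})\simeq\Reali(\phi_{\mathcal{G}}).
\]
So $\cA_{k,a}$ has no more homotopy types than $\Adf_{k,b}$. By
Theorem~\ref{thm:BV}, their number is at most $2^{O(k^{24}(k+a)^8)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:limits}}\label{sec:limits}

We replace the limit by a neighborhood of a nearby fiber. This neighborhood is
defined with an existential quantifier, which we remove by a variant of the
fibered join of Basu and Zell \cite{BZ}. The use of joins to determine a
homotopy type of bounded dimension is taken from \cite{BB}.

\begin{notation}
For a compact semi-algebraic set $A\subset\R^k$ and $r>0$, let $N_r(A)$ be the
union of the closed balls of radius $r$ centered in $A$. Let $J_r(A)$ be the
set of all $(x,y_0,\dots,y_{k+1})\in(\R^k)^{k+3}$ such that $|y_j-x|\le r$ for
every $j$ and $y_j\in A$ for at least one $j$.
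\end{notation}

\subsection{Neighborhoods of fibers}

\begin{lemma}\label{lem:nbhd}
If $\TT$ is admissible, then $\TT_\limit\simeq N_r(\TT_t)$ for
$0<t\ll r\ll1$.
\end{lemma}

\begin{proof}
If $\TT_t$ is empty for all small $t$, then both sets are empty. Otherwise,
since $\TT$ is semi-algebraic and bounded, $\TT_t$ is nonempty for all small
$t>0$, and $\TT_\limit$ is nonempty and compact. Let $B$ be a closed ball
containing every $N_1(\TT_t)$. On $B$, put $g_t=\dist(\cdot,\TT_t)$ for small
$t>0$, and $g_0=\dist(\cdot,\TT_\limit)$.

By the definition of $\TT_\limit$ and boundedness,
$\liminf_{t\to0^+}g_t(x)=g_0(x)$. The function $t\mapsto g_t(x)$ is
semi-algebraic, hence monotone for small $t>0$, so this lower limit is a limit.
The convergence is uniform because every $g_t$ is $1$-Lipschitz. Now apply
Lemma~\ref{lem:sublevel}.
\end{proof}

\subsection{Removing the quantifier}
We need Smale's Vietoris theorem \cite{Sma} in the following form. If
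$\pi\colon J\to N$ is a continuous surjection of compact polyhedra whose fibers
are $k$-connected polyhedra, then $\pi$ is bijective on components and on
homotopy groups in degrees at most $k$, and surjective in degree $k+1$.
Consequently, the induced map $[M,J]\to[M,N]$ on homotopy classes is bijective
for every polyhedron $M$ of dimension at most $k$
\cite[Corollary 7.6.23]{Spa}.

\begin{lemma}\label{lem:join}
If $J_r(A)\simeq J_{r'}(A')$, then $N_r(A)\simeq N_{r'}(A')$.
\end{lemma}

\begin{proof}
Projection to $x$ maps the compact semi-algebraic set $J_r(A)$ onto $N_r(A)$.
Fix $x\in N_r(A)$, let $D$ be the closed ball of radius $r$ about $x$, and put
$C=A\cap D\ne\emptyset$. The fiber over $x$ is $W_{k+1}$, where
\[
W_p=\{(y_0,\dots,y_p)\in D^{p+1}\mid y_j\in C\text{ for some }j\}.
\]
We have $W_0=C$. For $p\ge1$, the set $W_p$ is the union of the subpolyhedra
$W_{p-1}\times D$ and $D^p\times C$, which meet in $W_{p-1}\times C$. As $D$ is
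contractible, $W_p$ is homotopy equivalent to the double mapping cylinder of
the projections $W_{p-1}\leftarrow W_{p-1}\times C\to C$. This is the join
$W_{p-1}*C$. So $W_{k+1}$ is homotopy equivalent to a join of $k+2$ nonempty
polyhedra, which is $k$-connected \cite[Lemma 2.3]{Mil}.

Smale's theorem now gives bijections
\[
[M,N_r(A)]\cong[M,J_r(A)]\cong[M,J_{r'}(A')]\cong[M,N_{r'}(A')],
\]
natural in the compact polyhedron $M$ of dimension at most $k$. Both $N_r(A)$
and $N_{r'}(A')$ are such polyhedra. By Yoneda's lemma they are isomorphic in
the homotopy category.
\end{proof}

\subsection{Counting the limits}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Let $\cF=(F_1,\dots,F_s)\in\cA_{k+1,a}$. Choose $r$ and $t$ so that
Lemma~\ref{lem:nbhd} holds for each of the finitely many admissible sets of the
form $\Reali(\phi_\cF)$. Take blocks $\X,\Y_0,\dots,\Y_{k+1}$ of $k$ variables
each, and one further variable $U$. Let $\cF^\dagger$ be the list, in a fixed
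order, of the polynomials
\[
U-t,\qquad |\Y_j-\X|^2-r^2,\qquad F_i(\Y_j,U)
\qquad(0\le j\le k+1,\ 1\le i\le s).
\]
It belongs to $\cA_{n,c}$ with $n=k(k+3)+1$ and $c=(k+2)(2k+a+1)+1$, and its
length determines $s$. If $\TT=\Reali(\phi_\cF)$ is admissible, then the formula
\[
(U=t)\ \wedge\ \bigwedge_j\bigl(|\Y_j-\X|^2\le r^2\bigr)\ \wedge\
\bigvee_j\phi_\cF(\Y_j,U)
\]
defines $J_r(\TT_t)\times\{t\}$. It has the form $\phi^\dagger_{\cF^\dagger}$,
where $\phi^\dagger$ depends only on $k$, $s$ and $\phi$.

Classify the lists $\cF$ by the homotopy type of $\cF^\dagger$. By
Theorem~\ref{thm:lists}, there are at most $2^{(n+c)^{O(1)}}=2^{(k+a)^{O(1)}}$
classes. Let $\cF'$ lie in the class of $\cF$, with chosen parameters $r',t'$,
and suppose that $\TT=\Reali(\phi_\cF)$ and $\TT'=\Reali(\phi_{\cF'})$ are
admissible. The formula $\phi^\dagger$ shows that
$J_r(\TT_t)\simeq J_{r'}(\TT'_{t'})$. Lemmas~\ref{lem:nbhd} and \ref{lem:join}
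then give
\[
\TT_\limit\simeq N_r(\TT_t)\simeq N_{r'}(\TT'_{t'})\simeq\TT'_\limit.
\]
For the last assertion of the theorem, fix $\phi$ and take one limit from each
class that contains a list for which $\Reali(\phi_\cF)$ is admissible.
\end{proof}

\end{document}
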